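\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bM}{\bar{M}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal Hypersurfaces and Solvability]
{Minimal Hypersurfaces and the Solvability of\\
Fully Nonlinear Elliptic Equations\\ on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the subsolution hypothesis in the Dirichlet problem for Hessian
type equations on Riemannian manifolds by geometric conditions. On a compact
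manifold with strictly mean convex boundary, the $2$-Hessian equation is
solvable if and only if there is no closed minimal hypersurface. With a
background tensor, solvability is decided by a numerical criterion of
Nakai--Moishezon type, in which minimal hypersurfaces take the place of
subvarieties, provided that none of them bounds. We show that this proviso is
generically necessary in dimensions up to seven, and that no criterion in terms
of minimal varieties holds for the $k$-Hessian equation when $k\geq 3$.

{\em Mathematical Subject Classification (2020):} 35J60, 58J32, 53A10.

{\em Keywords:} Fully nonlinear elliptic equations; Dirichlet problem;
subsolutions; minimal hypersurfaces; numerical criterion.
\end{abstract}

\maketitle

\section{Introduction}

The existence theory for concave elliptic equations on manifolds reduces the
search for a solution to the search for a subsolution. The aim of this paper is
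to determine from the geometry of the manifold when a subsolution exists.

Throughout, $(M^n,g)$, $n\geq3$, is a connected Riemannian manifold with
nonempty smooth boundary, and $\bM=M\cup\partial M$ is compact. Given a smooth
symmetric $(0,2)$ tensor $\chi$ and smooth functions $\psi$, $\varphi$, we study
the problem
\begin{equation}\label{DP}
f(\lambda[\nabla^2u+\chi])=\psi \;\;\mbox{in $\bM$},\qquad
u=\varphi\;\;\mbox{on $\partial M$},
\end{equation}
where $\lambda[A]$ stands for the eigenvalues of $A$ relative to $g$.

As in the work of Caffarelli, Nirenberg and Spruck \cite{CNS}, $f$ is a smooth
symmetric function on an open, convex, symmetric cone
$\Gamma\subsetneq\bfR^n$ containing the positive cone. We abbreviate
$\lambda[A]\in\Gamma$ to $A\in\Gamma$, and $f(\lambda[A])$ to $f(A)$. A function
$u$ is {\em admissible} if $\nabla^2u+\chi\in\Gamma$ on $\bM$, and \eqref{DP} is
{\em solvable} if it has an admissible solution in $C^\infty(\bM)$. Our standing
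assumptions are
\begin{equation}\label{S1}
f_i:=\frac{\partial f}{\partial\lambda_i}>0,\qquad \mbox{$f$ is concave},\qquad
\sum f_i\lambda_i\geq0\quad\mbox{in $\Gamma$},
\end{equation}
\begin{equation}\label{S2}
f_j\geq\delta_0\sum f_i\quad\mbox{wherever $\lambda_j<0$, for some $\delta_0>0$},
\end{equation}
\begin{equation}\label{S3}
\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)
<\psi<\sup_\Gamma f\quad\mbox{on $\bM$}.
\end{equation}
They hold, with $\psi>0$, for $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\leq l<k\leq n$,
on the G{\aa}rding cone $\Gamma_k$. They also hold for the geometric mean of the
sums $\lambda_{i_1}+\cdots+\lambda_{i_p}$, $i_1<\cdots<i_p$, on the cone $\cP_p$
where all these sums are positive.

Let
\[ \Gamma'=\{\kappa\in\bfR^{n-1}:(\kappa,t)\in\Gamma\mbox{ for large }t\}. \]
We call $\partial M$ {\em $\Gamma$-convex} if its principal curvatures lie in
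$\Gamma'$, with the convention that Euclidean balls have positive principal
curvatures. On a $\Gamma$-convex domain in $\bfR^n$ the standard equations are
solvable for all data, by \cite{CNS} and Trudinger \cite{Tr}. On a general
manifold, Guan \cite{G14} solved \eqref{DP} assuming the existence of a
subsolution. This approach was developed further by Guan \cite{G23} and, on closed
manifolds, by Sz\'ekelyhidi \cite{Sz}, while Guo and Song \cite{GS} gave an
equivalent analytic condition in the closed case. Such hypotheses cannot be
omitted, but they are again differential inequalities for an unknown function.

In K\"ahler geometry there are numerical answers to the corresponding question.
Demailly and P\u{a}un \cite{DP} detect K\"ahler classes by integrals over
subvarieties. Lejmi and Sz\'ekelyhidi \cite{LS} conjectured a similar criterion for
the $J$-equation, which was established by G.~Chen \cite{Ch} and Song \cite{So}.
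We ask whether minimal varieties play this role for the real equation
\eqref{DP}.

The answer depends on $\Gamma'$. By symmetry and convexity exactly one of the
following occurs:
\begin{itemize}
\item[{\bf I.}] $\Gamma'=\bfR^{n-1}$;
\item[{\bf II.}] $\Gamma'$ is the half space $\{\sum\kappa_i>0\}$;
\item[{\bf III.}] $\Gamma'$ is a proper subset of this half space.
\end{itemize}
For type I there is no obstruction; see Yuan \cite{Yu}. The cones $\Gamma_2$ and
$\cP_{n-1}$ are of type II, and for such cones $\Gamma$-convex means strictly mean
convex. The cones $\Gamma_k$, $k\geq3$, are of type III.

By a {\em closed minimal hypersurface} we mean a nonempty compact set
$\Sigma\subset M$ which is the closure of a smooth embedded hypersurface
$\Sigma_{\rm reg}$ of finite area, is stationary as a varifold, and has
$\dim(\Sigma\setminus\Sigma_{\rm reg})\leq n-8$. It may be disconnected or
one-sided, and it is smooth if $n\leq7$. We say that $\Sigma$ {\em bounds} if
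$\Sigma=\partial E$ for an open set $E\Subset M$ equal to the interior of its
closure.

\begin{theorem}\label{th1}
Let $\Gamma$ be of type II and let $\partial M$ be strictly mean convex. The
following are equivalent:

{\bf (a)} problem \eqref{DP} with $\chi=0$ is solvable for some $\psi$, $\varphi$;

{\bf (b)} problem \eqref{DP} is solvable for all $\chi$, $\psi$, $\varphi$;

{\bf (c)} $M$ contains no closed minimal hypersurface.
\end{theorem}

When minimal hypersurfaces are present, solvability depends on the data. Put
\[ m(\sigma)=\inf\{\lambda_1+\cdots+\lambda_{n-1}:
   \lambda\in\Gamma,\ f(\lambda)\geq\sigma\}, \]
and let $\tr_\Sigma\chi$ be the trace of $\chi$ on the tangent planes of
$\Sigma$. Our main result is the following.

\begin{theorem}\label{th2}
Let $\Gamma$ be of type II and let $\partial M$ be strictly mean convex. Suppose
that no closed minimal hypersurface in $M$ bounds. Then \eqref{DP} is solvable if
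and only if
\begin{equation}\label{NM}
\int_\Sigma\big(\tr_\Sigma\chi-m(\psi)\big)>0
\end{equation}
for every closed minimal hypersurface $\Sigma\subset M$.
\end{theorem}

For $f=\sigma_2^{1/2}$ one has $m=0$, and for $f=\sigma_2/\sigma_1$ one has
$m(\sigma)=\sigma$. This gives real counterparts of the two K\"ahler criteria.

\begin{corollary}\label{cor1}
Let $M$ be as in Theorem~\ref{th2} and let $\psi>0$. The Dirichlet problem for
$\sigma_2(\nabla^2u+\chi)=\psi$ is solvable if and only if
$\int_\Sigma\tr_\Sigma\chi>0$ for every closed minimal hypersurface $\Sigma$.
The Dirichlet problem for $(\sigma_2/\sigma_1)(\nabla^2u+\chi)=\psi$ is solvable
if and only if $\int_\Sigma\tr_\Sigma\chi>\int_\Sigma\psi$ for every such $\Sigma$.
\end{corollary}

For example, a large convex domain in an almost Fuchsian three-manifold contains
exactly one closed minimal surface \cite{Uh}, and this surface does not bound.
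There solvability is decided by the sign of one integral.

The next two theorems concern the hypotheses on $M$ and on $\Gamma$.

\begin{theorem}\label{th3}
Let $\Gamma$ be of type II. Suppose that some smooth closed minimal hypersurface
with invertible Jacobi operator bounds. Then for every $\psi$ there is a tensor
$\chi$ which satisfies \eqref{NM} for all $\Sigma$, but for which no admissible
function exists. The same conclusion holds on every closed manifold.
\end{theorem}

For a generic metric all smooth closed minimal hypersurfaces have invertible
Jacobi operator \cite{W91}. So for $n\leq7$ and generic $g$ with strictly mean
convex boundary, the criterion \eqref{NM} is valid for all data if and only if no
closed minimal hypersurface bounds.

\begin{theorem}\label{th4}
Let $\Gamma$ be of type III. There is a smooth metric $g$ on a closed ball in
$\bfR^n$, Euclidean near the boundary, with the following properties. The ball
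contains no nonzero compactly supported stationary varifold of any positive
dimension, and there is no $C^2$ function with $\nabla^2u\in\Gamma$ everywhere.
\end{theorem}

For arbitrary cones we do not obtain a numerical criterion. We prove instead that
all obstructions are carried by a compact set, the {\em core}, which depends only
on $g$ and $\Gamma$ (Theorem~\ref{th5}). Its boundary satisfies
$\kappa\in\partial\Gamma'$ in the viscosity sense (Proposition~\ref{prop2}).

The closest earlier results known to us concern $\chi=0$. Gromov \cite{Gr}
constructed Morse functions with mean convex level sets on manifolds without
minimal hypersurfaces, and Theorem~\ref{th1} may be viewed as a form of his theorem
for Hessian equations. White \cite{W09} showed that, on a mean convex manifold,
the absence of closed minimal hypersurfaces is equivalent to a linear isoperimetric
inequality. Our use of the Hahn--Banach theorem follows Sullivan \cite{Su} and
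Harvey and Lawson \cite{HL}, from whom we also take the idea of a core. Trapped
sets, defined below, are a variant of White's $(m,0)$ sets \cite{W16}. We prove no
new {\em a priori} estimates. The two substantial results that we quote are
Guan's existence theorem and White's description \cite{W00} of the limit of mean
convex mean curvature flow.

Section~\ref{sec2} expresses solvability in terms of measures supported on the
core. In Section~\ref{sec3} we classify these measures and prove
Theorems~\ref{th1} and \ref{th2}. Theorems~\ref{th3} and \ref{th4} are proved in
Section~\ref{sec4}, and Section~\ref{sec5} collects some consequences.

\section{The dual condition}\label{sec2}

In this section $\Gamma$ is of any type. We regard $\bM$ as a smooth domain in a
closed Riemannian manifold $N$. The symmetric matrices with eigenvalues in
$\Gamma$ form an open convex cone, on which $f$ is concave \cite{CNS}. We use the
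following case of Guan's theorem \cite[Theorem 1.7 in the arXiv version]{G14}.
The tangent cone condition required there is automatic for a strict subsolution.

\begin{theorem}[Guan]\label{guan}
Assume \eqref{S1}--\eqref{S3}. If an admissible $\underline u\in C^2(\bM)$
satisfies $f(\nabla^2\underline u+\chi)>\psi$ on $\bM$ and
$\underline u=\varphi$ on $\partial M$, then \eqref{DP} is solvable.
\end{theorem}

This is the only place where \eqref{S2} is needed.

We record two algebraic facts. First,
\begin{equation}\label{mono}
f(A+B)\geq f(A)\quad\mbox{for $A,B\in\Gamma$}.
\end{equation}
Indeed, $f$ is nondecreasing along rays by \eqref{S1}, so for $0<s<1$
\[ f(A+B)\geq(1-s)f\Big(\frac A{1-s}\Big)+sf\Big(\frac Bs\Big)
   \geq(1-s)f(A)+sf(B), \]
and we let $s\to0$. Second, let $e$ be a unit vector and $P=e^\perp$. Then
\begin{equation}\label{proj}
A|_P\in\Gamma'\quad\Longleftrightarrow\quad
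A+t\,e\otimes e\in\Gamma\;\mbox{ for large $t$}.
\end{equation}
For the forward implication, note that
$(A|_P-\epsilon I)\oplus t_0\in\Gamma$ for some $\epsilon>0$ and $t_0$, and that
$A+t\,e\otimes e$ exceeds this matrix when $t$ is large. For the converse, average
$A+t\,e\otimes e$ with its reflection in $P$. In particular, $A\in\Gamma$ implies
$A|_P\in\Gamma'$ for every hyperplane $P$.

We call a compact set $Z\subset\bM$ {\em trapped} if
$\nabla^2v(x)\notin\Gamma$ whenever $v$ is smooth near $x\in Z$ and $v|_Z$ has a
local maximum at $x$. Applying this to $e^{tv}$ and using \eqref{proj}, we see that
at such a point
\begin{equation}\label{trap}
\nabla v(x)\neq0\quad\Longrightarrow\quad
\nabla^2v(x)|_{\nabla v^\perp}\notin\Gamma'.
\end{equation}

The {\em core} $\cC$ is the closure of the union of all trapped sets. It is itself
trapped. For suppose that $v|_\cC$ has a local maximum at $x$ and
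$\nabla^2v(x)\in\Gamma$. Since $\Gamma$ is open we may make the maximum strict.
Then $v$ has a local maximum near $x$ on any trapped set passing sufficiently close
to $x$, which is impossible.

Write $a:A=a^{ij}A_{ij}$. Let $\cA$ be the set of pairs $(x,a)$, where $x\in\bM$
and $a$ is a symmetric tensor at $x$ with
\[ \tr a=1,\qquad a:A\geq0\;\mbox{ for all $A\in\Gamma$}. \]
Each such $a$ is nonnegative, so $\cA$ is compact. Also $a:A>0$ for
$A\in\Gamma$. Define
\[ h(x,a)=\inf\{a:A \;:\; A\in\Gamma,\ f(A)>\psi(x)\}. \]
This function is bounded and upper semicontinuous on $\cA$. For a symmetric tensor
$A$ at $x$ we have
\begin{equation}\label{support}
A\in\Gamma\mbox{ and }f(A)>\psi(x)\quad\Longleftrightarrow\quad
a:A>h(x,a)\;\mbox{ whenever $(x,a)\in\cA$}.
\end{equation}
Indeed, the tensors on the left form a nonempty open convex set, which by
\eqref{mono} is stable under addition of elements of $\Gamma$. So every nonzero
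linear functional bounded below on it is a positive multiple of some $a$ with
$(x,a)\in\cA$.

A finite nonnegative measure $\nu$ on $\cA$ will be called {\em harmonic} if
\[ \int a:\nabla^2v\,d\nu=0\quad\mbox{for all $v\in C^\infty(\bM)$}. \]
We denote its projection to $\bM$ by $|\nu|$.

\begin{lemma}\label{lem1}
If $\nu$ is harmonic, then the support $Z$ of $|\nu|$ is trapped.
\end{lemma}

\begin{proof}
Suppose not. Then there are a ball $B$ about a point $x\in Z$ and a smooth function
$v$ with $\nabla^2v\in\Gamma$ on $\bar B$, $v(x)=0$, and $v<0$ on
$Z\cap\bar B\setminus\{x\}$. Let $\zeta\in C_0^\infty(B)$ equal $1$ on a smaller
ball $B'$ about $x$. Choose $\epsilon>0$ such that $v<-2\epsilon$ on
$Z\cap\bar B\setminus B'$. Let $\theta$ be a smooth convex function with $\theta=0$
on $(-\infty,-\epsilon]$ and $\theta'>0$ on $(-\epsilon,\infty)$.

The function $w=\zeta\theta(v)$ vanishes near $Z\setminus B'$. Over $B'$,
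\[ a:\nabla^2w=\theta'(v)\,a:\nabla^2v+\theta''(v)\,a(dv,dv)\geq0, \]
with strict inequality near $x$. Hence $\int a:\nabla^2w\,d\nu>0$, a contradiction.
\end{proof}

\begin{theorem}\label{th5}
Let $\partial M$ be $\Gamma$-convex. Then \eqref{DP} is solvable if and only if
\begin{equation}\label{dual}
\int(a:\chi-h)\,d\nu>0
\end{equation}
for every nonzero harmonic measure $\nu$, and every such measure lies over $\cC$.
If $\cC=\emptyset$, then \eqref{DP} is solvable for all data. If
$\cC\neq\emptyset$, it is never solvable with $\chi=0$.
\end{theorem}

\begin{proof}
Let $u$ be a solution and $L$ the linearized operator at $u$. Solve $Lv=1$ with
$v=0$ on $\partial M$. For small $\epsilon>0$ the function $w=u+\epsilon v$ is
admissible, and
\begin{equation}\label{strict}
f(\nabla^2w+\chi)>\psi\quad\mbox{on $\bM$}.
\end{equation}
By \eqref{support}, $a:(\nabla^2w+\chi)>h$ on $\cA$. Integration gives
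\eqref{dual}.

Conversely, assume \eqref{dual}. We first find an admissible $w$ satisfying
\eqref{strict}. The set
\[ \mathcal O=\{\phi\in C(\cA):\phi>h\} \]
is convex, and it is open since $h$ is upper semicontinuous. If there is no such
$w$, then by \eqref{support} $\mathcal O$ does not meet the affine space of
functions $a:(\nabla^2v+\chi)$, $v\in C^\infty(\bM)$. The Hahn--Banach theorem then
gives a nonzero signed measure $\nu$ with
\[ \int a:(\nabla^2v+\chi)\,d\nu\leq\int\phi\,d\nu
   \quad\mbox{for all $v$ and all $\phi\in\mathcal O$}. \]
We may add any nonnegative continuous function to $\phi$, so $\nu\geq0$. We may
multiply $v$ by any real number, so $\nu$ is harmonic. Letting $\phi$ decrease to
$h$, we contradict \eqref{dual}.

Next we correct the boundary values. Subtracting a constant, assume
$w<\varphi-1$ on $\partial M$. Extend $\varphi$ smoothly to $\bM$, and let $d$ be
the distance to $\partial M$. By \eqref{proj} there are $t,\delta>0$ such that
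$b=e^{-td}-1$ is smooth with $\nabla^2b\in\Gamma$ on $\{d\leq\delta\}$. Fix $T$
with $f(Tg)>\max\psi$. For $R$ large, $w_1=\varphi+Rb$ satisfies
\[ \nabla^2w_1+\chi-Tg\in\Gamma\;\mbox{ on $\{d\leq\delta\}$},\qquad
   w_1<w-1\;\mbox{ on $\{d=\delta\}$}. \]
By \eqref{mono}, $w_1$ satisfies \eqref{strict} on $\{d\leq\delta\}$.

Let $\beta$ be a smooth convex function with $\beta(s)=\max(s,0)$ for
$|s|\geq1$. Set $\underline u=w+\beta(w_1-w)$ on $\{d\leq\delta\}$, and
$\underline u=w$ elsewhere. This function is smooth and equals $\varphi$ on
$\partial M$. On $\{d\leq\delta\}$ we have
\[ \nabla^2\underline u\geq(1-\beta')\nabla^2w+\beta'\nabla^2w_1,
   \qquad0\leq\beta'\leq1. \]
By concavity $\underline u$ is an admissible strict subsolution, and
Theorem~\ref{guan} applies.

Harmonic measures lie over $\cC$ by Lemma~\ref{lem1}, so \eqref{dual} is vacuous
when $\cC=\emptyset$. If $\cC\neq\emptyset$, any smooth function attains a maximum
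on $\cC$, and at that point its Hessian is not in $\Gamma$.
\end{proof}

\section{The numerical criterion}\label{sec3}

Throughout this section $\Gamma$ is of type II and $\partial M$ is strictly mean
convex. For a hyperplane $P$, let $\pi_P$ be the orthogonal projection onto $P$ and
$\tr_PA=\pi_P:A$. By \eqref{proj}, $\tr_PA>0$ for all $A\in\Gamma$. Hence
$a_P=\pi_P/(n-1)$ belongs to $\cA$, and
\begin{equation}\label{hP}
(n-1)\,h(x,a_P)=m(\psi(x)).
\end{equation}
Here we used that the least value of $\tr_PA$ among tensors with given eigenvalues
is the sum of the $n-1$ smallest ones.

Conversely, suppose that $(x,a)\in\cA$ and $a(e,e)=0$ for a unit vector $e$, and let
$P=e^\perp$. Since $a\geq0$, it is a tensor on $P$. By \eqref{proj} it pairs
nonnegatively with every symmetric tensor on $P$ of positive trace. Therefore
\begin{equation}\label{iso}
a(e,e)=0\quad\Longrightarrow\quad a=a_{e^\perp}.
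\end{equation}

Let $\Sigma$ be a closed minimal hypersurface. The image $\nu_\Sigma$ of its area
measure under $x\mapsto(x,a_{T_x\Sigma})$ is harmonic, because
$\tr_\Sigma\nabla^2v=\dv_\Sigma\nabla v$ and $\Sigma$ is stationary. By \eqref{hP},
condition \eqref{NM} is condition \eqref{dual} for $\nu=\nu_\Sigma$. We shall show
that under the hypothesis of Theorem~\ref{th2} these measures generate all harmonic
measures.

We need the usual cutoff functions. By the monotonicity formula the area of
$\Sigma$ in a ball of radius $r$ is at most $Cr^{n-1}$, and the singular set has zero
$(n-3)$-dimensional Hausdorff measure. Covering it by small balls, we obtain Lipschitz
functions $\zeta_j$ with compact support in $\Sigma_{\rm reg}$ such that
\begin{equation}\label{cut}
0\leq\zeta_j\leq1,\qquad\zeta_j\to1\mbox{ on $\Sigma_{\rm reg}$},\qquad
\int_\Sigma|\nabla\zeta_j|^2\to0.
\end{equation}
It follows that any union of components of $\Sigma_{\rm reg}$ is stationary, so
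that its closure is again a closed minimal hypersurface.

\subsection{Location of the core}

A family of closed sets in $N$ is a {\em weak set flow} if every smooth compact
mean curvature flow which is disjoint from it at some time remains so afterwards.
The level set flow $K_t$ of $\bM$ is the largest weak set flow starting from $\bM$.
It contains every weak set flow that starts inside $\bM$; see \cite{Il,W00}. The
following is part of \cite[Theorem 11.1]{W00}.

\begin{theorem}[White]\label{white}
Let $\partial M$ be strictly mean convex, so that the sets $K_t$ decrease and lie in
$M$ for $t>0$. Then $K_\infty=\bigcap_tK_t$ is either empty, or its boundary is a
stable minimal variety whose singular set has dimension at most $n-8$. In
particular, in the latter case $\partial K_\infty$ is a closed minimal hypersurface.
\end{theorem}

\begin{lemma}\label{lem2}
$\cC\subset K_\infty$.
\end{lemma}

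\begin{proof}
It is enough to show that the constant family $\cC$ is a weak set flow. Let $S_t$,
$0\leq t\leq T$, be a smooth compact mean curvature flow with
$S_0\cap\cC=\emptyset$, and put $d(x,t)=\operatorname{dist}(x,S_t)$. For some
$\delta>0$, $d$ is smooth where $0<d<\delta$. It extends smoothly to $S_t$ from
either side, and $(\partial_t-\Delta)d=0$ there. Hence
\[ (\partial_t-\Delta)d\geq-Cd\quad\mbox{where $0<d<\delta$}. \]

Suppose that some $S_t$ meets $\cC$. For small $\epsilon>0$ there is then a first
time $t>0$ at which $\min_\cC e^{(C+1)t}d=\epsilon$. At a point $x$ where this
minimum is attained we have $\partial_td\leq-(C+1)d$, and so $\Delta d\leq-d<0$.
The function $v=-d(\cdot,t)$ attains its maximum over $\cC$ at $x$, and
$|\nabla v|=1$. The trace of $\nabla^2v$ on $\nabla v^\perp$ is $-\Delta d>0$.
This contradicts \eqref{trap}.
\end{proof}

\begin{lemma}\label{lem3}
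If no closed minimal hypersurface bounds, then $K_\infty$ is empty or is a closed
minimal hypersurface.
\end{lemma}

\begin{proof}
Let $K_\infty\neq\emptyset$ and $\Sigma=\partial K_\infty$. We must show that the
interior $E$ of $K_\infty$ is empty. Suppose that it is not.

Near a point of $\Sigma_{\rm reg}$, the set $E$ consists of one side of $\Sigma$ or
is empty. So $\partial E\cap\Sigma_{\rm reg}$ is a union of components of
$\Sigma_{\rm reg}$. It is also dense in $\partial E$. Otherwise some ball centered
on $\partial E$ would meet $\partial E$ only in the singular set of $\Sigma$. That
set does not separate the ball, so the ball would lie in $\bar E\subset K_\infty$
and hence in $E$, which is absurd. Thus $\partial E$ is a closed minimal
hypersurface that bounds, contrary to our assumption.
\end{proof}

\subsection{Harmonic measures on a minimal hypersurface}

The next lemma is needed only when singularities can occur.

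\begin{lemma}\label{lem4}
If $n\geq5$, every nonempty trapped set $Z$ has Hausdorff dimension at least $n-2$.
\end{lemma}

\begin{proof}
We claim that $v|_Z$ has no local maximum at a point $x$ where
$\tr_P\nabla^2v>0$ for all hyperplanes $P$. Suppose that it has, and take normal
coordinates $y$ at $x$. Subtracting a small multiple of $|y|^2$, we may assume that
the maximum is strict and that $\nabla^2v(x)$ is nondegenerate. By \eqref{trap},
$x$ is a critical point of $v$, and it is isolated.

For small $\xi$, the translate $v(y-\xi)$ has a local maximum on $Z$ close to $x$.
By \eqref{trap} this is a critical point of the translate, so it is the point
$y=\xi$. Hence $Z$ contains a neighborhood of $x$. This is impossible since
$\Delta v(x)>0$, and the claim follows.

In particular, no function $\tr_P\nabla^2v$ is positive on the whole compact set of
pairs $(x,P)$ with $x\in Z$. By the Hahn--Banach theorem this set carries a
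probability measure $\mu$ with $\int\tr_P\nabla^2v\,d\mu=0$ for all smooth $v$.

Let $r$ be the distance to a point of $Z$, and put $q=n-4$ and
$v=-(r^2+\rho^2)^{-q/2}$. If $r\leq r_0$, with $r_0$ small and uniform, then
\[ \tr_P\nabla^2v\geq q\,(r^2+\rho^2)^{-\frac q2-1}\big(n-1-(q+2)-Cr^2\big)
   \geq\frac q2\,(r^2+\rho^2)^{-\frac{n-2}2}. \]
Cut $v$ off in $\{r_0\leq r\leq2r_0\}$, where its derivatives are bounded
independently of $\rho$, and integrate against $\mu$. We obtain
$\mu\{r\leq\rho\}\leq C\rho^{n-2}$. The lemma follows from the mass distribution
principle.
\end{proof}

\begin{proposition}\label{prop1}
Let $\nu$ be a harmonic measure with $|\nu|$ supported in a closed minimal
hypersurface $\Sigma$. Then $\nu=\sum c_i\nu_{\Sigma_i}$, where $c_i\geq0$ and the
$\Sigma_i$ are the closures of the components of $\Sigma_{\rm reg}$.
\end{proposition}

\begin{proof}
Near a regular point let $s$ be a signed distance to $\Sigma$, and let
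$\zeta\geq0$ be a cutoff function. Testing with $\zeta s^2$ gives
$\int\zeta\,a(ds,ds)\,d\nu=0$. By \eqref{iso}, $a=a_{T_x\Sigma}$ for $\nu$-almost
every $(x,a)$ over $\Sigma_{\rm reg}$.

Since $\Sigma$ is minimal, $\tr_\Sigma\nabla^2v=\Delta_\Sigma v$. Hence
$\int\Delta_\Sigma v\,d|\nu|=0$ for all $v\in C_0^\infty(\Sigma_{\rm reg})$. By
Weyl's lemma, $|\nu|$ has a smooth harmonic density $\theta\geq0$ on
$\Sigma_{\rm reg}$. Multiply $\Delta_\Sigma\theta=0$ by $\zeta_j^2/(1+\theta)$ and
integrate by parts. By \eqref{cut},
\[ \int_\Sigma\zeta_j^2\,|\nabla\log(1+\theta)|^2
   \leq4\int_\Sigma|\nabla\zeta_j|^2\longrightarrow0. \]
So $\theta$ is a constant $c_i$ on each component.

Each $\nu_{\Sigma_i}$ is harmonic, and $\sum c_i\nu_{\Sigma_i}$ has finite mass.
Thus $\nu-\sum c_i\nu_{\Sigma_i}$ is a nonnegative harmonic measure lying over the
singular set, whose dimension is at most $n-8$. It vanishes by Lemmas~\ref{lem1}
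and \ref{lem4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If \eqref{DP} is solvable, then \eqref{NM} follows from Theorem~\ref{th5} with
$\nu=\nu_\Sigma$. Conversely, let $\nu$ be a nonzero harmonic measure. By
Lemmas~\ref{lem1}, \ref{lem2} and \ref{lem3}, $|\nu|$ is supported in the closed
minimal hypersurface $K_\infty$. Proposition~\ref{prop1} and \eqref{hP} give
\[ (n-1)\int(a:\chi-h)\,d\nu
   =\sum c_i\int_{\Sigma_i}\big(\tr_{\Sigma_i}\chi-m(\psi)\big), \]
where the $c_i\geq0$ are not all zero. Hence \eqref{NM} implies \eqref{dual}, and
Theorem~\ref{th5} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Theorem~\ref{th2} shows that (c) implies (b), and (b) clearly implies (a). Assume
(a), with solution $u$. On a closed minimal hypersurface $\Sigma$ we would have
$\dv_\Sigma\nabla u=\tr_\Sigma\nabla^2u>0$, contradicting stationarity. This proves
(c).
\end{proof}

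\section{Counterexamples}\label{sec4}

For a vector field $X$ we write $\nabla^sX=\frac12\mathcal L_Xg$. Stationary
varifolds annihilate every tensor $\nabla^sX$, whereas harmonic measures need only
annihilate those for which $X$ is a gradient. Both constructions exploit this
difference.

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\partial E$ be the given hypersurface. Its Jacobi operator is invertible, so
there is a normal variation of $\partial E$ along which the mean curvature has
derivative $-1$. We thus obtain a connected smooth domain $U\Subset M$ whose boundary
has negative mean curvature. Choose $\rho\in C^\infty(\bar U)$ equal to the distance
to $\partial U$ in a collar of $\partial U$ on which $\Delta\rho\geq c>0$. If $M$ is
closed we take $U=M$ and $\rho=0$, and the collar is empty.

Fix a small ball $B\Subset U$. The Killing fields on $B$ form a finite dimensional
space. So there is a smooth vector field $X$, compactly supported in $B$, with
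\begin{equation}\label{nokill}
dX^\flat\neq dK^\flat\quad\mbox{for every Killing field $K$ on $B$}.
\end{equation}

We claim that for some $L\in\bfR$ the tensor $g+L\nabla^sX$ has no admissible
function. Suppose otherwise. Then for every $\epsilon>0$ there are smooth functions
$w^\pm_\epsilon$ with
\[ A^\pm_\epsilon:=\epsilon g\pm\nabla^sX+\nabla^2w_\epsilon^\pm\in\Gamma. \]
Their sum $v=w_\epsilon^++w_\epsilon^-$ satisfies
$\nabla^2v+2\epsilon g\in\Gamma$.

Consider a maximum point of $v+2n\epsilon\rho/c$ on $\bar U$. Suppose that it lies
in the collar, possibly on $\partial U$. There $\nabla v=-\theta\nabla\rho$ with
$\theta\geq2n\epsilon/c$. Since $v$ has a maximum on the level set of $\rho$ through
this point, on its tangent plane $P$ we have
\[ \tr_P\nabla^2v\leq-\theta\Delta\rho\leq-2n\epsilon. \]
This contradicts $\tr_P(\nabla^2v+2\epsilon g)>0$.

Therefore the nonnegative function $\tilde v=\max_{\bar U}v-v$ is at most
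$C\epsilon$ at some point of a fixed compact subset of $U$. It satisfies
$\Delta\tilde v\leq2n\epsilon$. By the weak Harnack inequality its $L^1$ norm on each
compact subset of $U$ is $O(\epsilon)$. Integrating
\[ \tr A_\epsilon^++\tr A_\epsilon^-=2n\epsilon-\Delta\tilde v \]
against a cutoff function, we find $\int_B\tr A^+_\epsilon=O(\epsilon)$. For a cone
of type II every eigenvalue of $A\in\Gamma$ is less than $\tr A$, so
$|A|\leq C\tr A$. Hence
\[ \nabla^2w^+_\epsilon\longrightarrow-\nabla^sX\quad\mbox{in $L^1(B)$}. \]

By the Poincar\'e inequality, after subtracting parallel fields, the fields
$\nabla w_\epsilon^+$ converge in $W^{1,1}(B)$ to a field $W$ with
$\nabla W=-\nabla^sX$. Then $W$ is smooth, $dW^\flat=0$, and $X+W$ is a Killing
field. This contradicts \eqref{nokill} and proves the claim.

Now take $\chi=T(g+L\nabla^sX)$, where $(n-1)T>\max m(\psi)$. It has no admissible
function. On the other hand, by stationarity,
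\[ \int_\Sigma\tr_\Sigma\chi=(n-1)T\,|\Sigma|>\int_\Sigma m(\psi) \]
for every closed minimal hypersurface $\Sigma$.
\end{proof}

\begin{remark}
The last computation applies to all stationary $(n-1)$-varifolds. So the criterion
cannot be repaired by testing on these more general objects.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th4}]
We first observe that
\begin{equation}\label{narrow}
|\kappa|\leq C_0\sum\kappa_i\quad\mbox{for all $\kappa\in\Gamma'$}.
\end{equation}
Otherwise the closure of $\Gamma'$ would contain a nonzero vector with zero sum. The
convex cone generated by its permutations is the whole hyperplane
$\{\sum\kappa_i=0\}$, so $\Gamma$ would be of type II.

Let $\gamma$ be the round metric on $S^{n-1}$. We construct a vector field $Y$ on
$S^{n-1}$, with $\sup|Y|$ as small as we please, such that
\begin{equation}\label{Y}
\gamma-\nabla^sY\notin\Gamma'\quad\mbox{at every point}.
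\end{equation}

For small $\rho>0$ choose a maximal $4\rho$-separated set $\{x_i\}$. Its Voronoi
cells $V_i$ satisfy $B_{2\rho}(x_i)\subset V_i\subset\bar B_{4\rho}(x_i)$. Choose
smooth functions $\theta_i\geq0$ supported in $B_\rho(x_i)$, with
\[ \int\theta_i=|V_i|,\qquad\theta_i+\rho|\nabla\theta_i|\leq C. \]
Put $\theta=\sum\theta_i$, and solve
\[ \Delta\phi=n(1-\theta),\qquad\int\phi=0. \]
As $\rho\to0$, $\theta$ stays bounded and converges weakly to $1$. Hence
$\nabla\phi\to0$ uniformly, by the $W^{2,p}$ estimate. The Schauder estimate with
exponent $1/4$ gives $|\nabla^2\phi|\leq C\rho^{-1/4}$.

Since $n-1\geq2$, there is a smooth divergence free field $Z$ on $\bfR^{n-1}$,
compactly supported in $B_2$, which equals $(y_1,-y_2,0,\ldots,0)$ on $B_1$. It is
obtained by cutting off the stream function $y_1y_2$. In normal coordinates $y$ on
each $B_{2\rho}(x_i)$ put
\[ Y_0=\rho^{1/2}(\det\gamma)^{-1/2}Z(y/\rho), \]
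and put $Y_0=0$ elsewhere. Then $\dv Y_0=0$ and $|Y_0|\leq C\rho^{1/2}$, while
$|\nabla^sY_0|\geq c\rho^{-1/2}$ on each $B_\rho(x_i)$.

Let $Y=Y_0+\nabla\phi$. Then $\sup|Y|\to0$ as $\rho\to0$, and
\[ \tr(\gamma-\nabla^sY)=n\theta-1. \]
Outside the balls $B_\rho(x_i)$ this trace is $-1$. Inside them it is bounded, while
\[ |\gamma-\nabla^sY|\geq c\rho^{-1/2}-C\rho^{-1/4}. \]
So \eqref{Y} follows from \eqref{narrow} when $\rho$ is small.

Fix $\eta\in C_0^\infty(\frac12,\frac32)$ with $\eta(1)=1$. In polar coordinates
$(r,\omega)$ on the ball $\{r\leq2\}$ define
\[ g=dr^2+r^2\gamma_{ij}\big(d\omega^i+\eta(r)Y^idr\big)
   \big(d\omega^j+\eta(r)Y^jdr\big). \]
This metric agrees with the Euclidean metric $g_0$ near the origin and near the
boundary. The Lie derivative along $X=r\partial_r$ does not differentiate $Y$, so
\[ \mathcal L_Xg=2g_0+O(\sup|Y|)>0 \]
for small $\rho$. Thus $X$ has positive divergence on every plane of positive
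dimension, and no nonzero compactly supported varifold is stationary.

The sphere $\{r=1\}$ has outer unit normal $e=\partial_r-Y$. Its second fundamental
form is
\[ \mathrm{II}=\tfrac12(\partial_r-\mathcal L_Y)(r^2\gamma)\big|_{r=1}
   =\gamma-\nabla^sY. \]
Suppose that $\nabla^2u\in\Gamma$ everywhere. Then $\Delta u>0$, so the maximum of
$u$ over $\{r\leq1\}$ is attained on the sphere. At that point $\nabla u=te$ with
$t\geq0$, and $\nabla^2u|_{e^\perp}\leq t\,\mathrm{II}$. By \eqref{proj} this gives
$t\,\mathrm{II}\in\Gamma'$. Since $0\notin\Gamma'$, we have a contradiction to
\eqref{Y}.
\end{proof}

\section{Further results and remarks}\label{sec5}

\subsection{Vector fields and mean curvature flow}

Let $\Gamma$ be of type II and let $\partial M$ be strictly mean convex. If
$K_\infty\neq\emptyset$, then $\Sigma=\partial K_\infty$ is trapped, by
Lemma~\ref{lem1} applied to $\nu_\Sigma$. It follows that $K_\infty$ is trapped. By
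Lemma~\ref{lem2}, therefore, $\cC=K_\infty$. So the conditions of
Theorem~\ref{th1} hold exactly when the mean curvature flow of $\partial M$ becomes
extinct in finite time.

They are also equivalent to the existence of a vector field $X$ with
$\nabla^sX\in\Gamma$, since such a field excludes closed minimal hypersurfaces. In
other words, if there is such a field, then there is one which is a gradient. The
proof of Theorem~\ref{th4} shows that this fails for every cone of type III. For the
metric constructed there with $\Gamma=\Gamma_3$, the $2$-Hessian equation is solvable
for all data, while the $k$-Hessian equation with $\chi=0$ is not solvable for any
$k\geq3$ and any data.

\subsection{The boundary of the core}

For general cones, the minimal surface equation is replaced by the equation
$\kappa\in\partial\Gamma'$. For $\Gamma_k$, $k\geq2$, this is the elliptic branch of
$\sigma_{k-1}(\kappa)=0$.

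\begin{proposition}\label{prop2}
Let $x\in M\cap\partial\cC$, and let $D$ be a smooth domain with $x\in\partial D$
and principal curvatures $\kappa$ at $x$. If $\cC\subset\bar D$ near $x$, then
$\kappa\notin\Gamma'$. If $D\subset\cC$ near $x$, then
$\kappa\in\overline{\Gamma'}$.
\end{proposition}

\begin{proof}
The first assertion is \eqref{trap} for a defining function of $D$. For the second,
write $D=\{v<0\}$ in a small coordinate ball $B$ centered at $x$, with
$\nabla v\neq0$. Suppose that $\kappa\notin\overline{\Gamma'}$, and let
\[ Z=\cC\cup\{y\in\bar B:v(y)+|y|^4\leq\epsilon\}. \]
The points of $Z\setminus\cC$ satisfy $|y|^4\leq\epsilon$. So for small
$\epsilon>0$, near each of them $Z$ is a smooth domain whose boundary curvatures lie
outside $\Gamma'$. By the argument at the end of the proof of Theorem~\ref{th4}, no
function with Hessian in $\Gamma$ has a local maximum on $Z$ at such a point. The same
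is true at points of $\cC$. Hence $Z$ is trapped. It contains a neighborhood of $x$,
which contradicts $x\in\partial\cC$.
\end{proof}

\subsection{Curvature conditions}

Theorem~\ref{th5} gives a short route from comparison geometry to solvability.

\begin{corollary}
Let $\partial M$ be $\Gamma$-convex. Suppose that $M$ has nonnegative sectional
curvature, or that $\Gamma$ is of type II and $M$ has nonnegative Ricci curvature.
Then \eqref{DP} is solvable for all $\chi$, $\psi$, $\varphi$.
\end{corollary}

\begin{proof}
Suppose that $\cC\neq\emptyset$, and let $x\in\cC$ be a point nearest to
$\partial M$. By \eqref{trap}, $x\notin\partial M$. Let $c$ be a shortest geodesic
from $\partial M$ to $x$. Vary $c$ through curves starting on $\partial M$, with
parallel normal variation fields. Their lengths define a smooth function $\tilde d$
near $x$, with $\tilde d\geq\operatorname{dist}(\cdot,\partial M)$, equality at $x$,
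and $|\nabla\tilde d(x)|=1$. By the second variation formula,
\[ -\nabla^2\tilde d(V,V)=\mathrm{II}_{\partial M}(V,V)
   +\int_c\sec(V,\dot c)\,|V|^2 \]
for nonzero parallel fields $V\perp\dot c$. Under either hypothesis this quadratic
form lies in $\Gamma'$. But $-\tilde d|_\cC$ has a local maximum at $x$, which
contradicts \eqref{trap}. So $\cC=\emptyset$, and Theorem~\ref{th5} applies.
\end{proof}

\end{document}
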